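\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fb}{\overline{F}}

\title{Finite geometries of hyperbolic type arising from generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geometry is of Coxeter type if its rank two residues are generalized polygons. Groups of Lie type and arithmetic groups supply finite thick examples of spherical and Euclidean type, but no comparable source is known for hyperbolic triangle diagrams. In this article we construct, for every prime power $q$, infinitely many finite, thick and residually connected geometries of order $q$ and type $(3,4,4)$. We do the same in type $(3,6,6)$ when $q\equiv 2 \pmod 3$. The construction applies to any rank two geometry that projects linearly to $\PG(2,q)$. The geometries are quotients of hyperbolic buildings by uniform lattices, and we prove that these lattices are residually finite and linear. For large $q$ they have property (T), so they cannot be treated by cubulation.
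\end{abstract}

\maketitle

\section{Introduction}

An incidence geometry of rank three has \emph{type} $(k,l,m)$ if the residues of its three types of elements are generalized $k$-gons, $l$-gons and $m$-gons. The type is spherical, Euclidean or hyperbolic according as $1/k+1/l+1/m$ is greater than, equal to or less than $1$. Tits \cite{Tits} showed that in the last two cases the geometry is a quotient of an infinite building. Finite thick quotients, which Kantor called geometries that are almost buildings, have been sought since the early eighties (see \cite{Kantor81,Kantor86}). In the Euclidean case, congruence subgroups of arithmetic groups give infinite families of arbitrarily large order. In the hyperbolic case, all the earlier examples that we know of have small order.

Uniform lattices on hyperbolic triangle buildings of large order do exist. Bourdon \cite{Bourdon} constructed them in type $(2,m,m)$, and Caprace \cite{Caprace} in type $(3,m,m)$. To pass from a lattice to a finite geometry, however, one needs enough subgroups of finite index. The residual finiteness of lattices on hyperbolic triangle buildings was raised as an open question by Carbone, Kangaslampi and Vdovina \cite{CKV}. Ashcroft \cite{Ashcroft} settled it for their examples, which have order two, by letting them act on cube complexes. That method is unavailable for large orders, where the lattices have property (T). Hyperbolicity alone does not suffice either, as a hyperbolic group that is not residually finite has recently been announced \cite{OpenAI}.

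Our starting point is the work of Delaby, Leemans and Tranchida \cite{DLT}, who build a rank three geometry with a triangular diagram and a triality out of a rank two geometry $\Gamma$. Their two thin examples have types $(4,4,4)$ and $(6,6,6)$. The residues of their thick examples are not generalized polygons, and $\Gamma$ must have gonality at most three, which excludes quadrangles and hexagons.

In this article we study a passage from rank two to rank three which allows any gonality and keeps $\Gamma$ as a residue. The price is that the triality and flag-transitivity are given up. We obtain the following theorem.

\begin{theorem}\label{finite}
Let $q$ be a prime power and let $\Gamma$ be one of the following generalized $m$-gons:
\begin{enumerate}
\item the parabolic quadrangle $Q(4,q)$;
\item the dual of the split Cayley hexagon $H(q)$, with $q\equiv 2\pmod 3$;
\item the Hermitian quadrangle $H(3,q)$, with $q$ a square.
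\end{enumerate}
Then there are infinitely many finite, thick and residually connected geometries of type $(3,m,m)$ whose residues are $\PG(2,q)$, $\Gamma$ and $\Gamma$.
\end{theorem}

In the first two cases, the finite geometries approximate the building to any radius. This follows from our second theorem.

\begin{theorem}\label{lattice}
In cases (1) and (2) of Theorem~\ref{finite}, there is a building of type $(3,m,m)$ and order $q$ with a torsion-free uniform lattice that is residually a finite $p$-group and is linear over a field of characteristic $p$, where $p$ is the prime dividing $q$. This lattice has property (T) if $q\geq 7$ in case (1), and if $q\geq 11$ in case (2).
\end{theorem}

The lattices are subgroups of finite index in particular members of Caprace's family \cite[Proposition 7]{Caprace}. That family depends on a labelling of each line of $\Gamma$ by a difference set, an idea that goes back to the Euclidean constructions of \cite{Ronan84,Essert}. In general its members need not be linear: those acting on exotic Euclidean buildings have no linear representation with infinite image \cite{BCL}. What is new here is to take all the labels from a single linear map, which produces an explicit representation, and to prove that this representation is faithful. The representation is a matrix factorization of a cubic form, in the style of Backelin and Herzog \cite{BH88}. Faithfulness is read off from leading terms, as in Magnus's embedding of a free group.

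The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and states the results we quote. Section~\ref{sec:complex} defines a finite triangle complex attached to $\Gamma$. In Section~\ref{sec:rep} we represent its fundamental group and deduce that it has infinitely many finite covers which are geometries. Section~\ref{sec:rf} proves residual finiteness and linearity. In Section~\ref{sec:polygons} we apply this to generalized polygons and prove the two theorems above. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{BC} for incidence geometries. The \emph{gonality} of a rank two geometry is half the girth of its incidence graph. A \emph{generalized $m$-gon} is a rank two geometry whose incidence graph has diameter $m$ and girth $2m$. A rank three geometry is \emph{thick} if every incident pair of distinct elements lies in at least three chambers, and it has \emph{order} $q$ if every such pair lies in exactly $q+1$ chambers.

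By a \emph{triangle complex} we mean a two-dimensional cell complex which is a union of triangles, each with one vertex of each of the types $1,2,3$. Multiple edges are allowed. Suppose that the complex is simplicial and that every cycle of length three bounds a triangle. Then its vertices form an incidence geometry whose chambers are the triangles and whose rank two residues are the links of the vertices. This geometry is residually connected if the complex and its links are connected. Homotopies of paths always fix the endpoints.

We shall use three known results.

\begin{theorem}[{\cite[Theorem 1]{Tits}, \cite[Chapters II.4 and II.5]{BrH}}]\label{local}
Let $Y$ be a finite connected triangle complex whose links at the vertices of type $i$ are generalized $m_i$-gons, with $\sum 1/m_i<1$. Then the universal cover of $Y$ is a $\mathrm{CAT}(-1)$ building of type $(m_1,m_2,m_3)$, on which $\pi_1(Y)$ acts as a torsion-free uniform lattice.
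\end{theorem}

\begin{theorem}[\cite{BS,Zuk}]\label{spectral}
In the setting of Theorem~\ref{local}, if the smallest positive eigenvalue of the normalized Laplacian of every link exceeds $1/2$, then $\pi_1(Y)$ has property (T).
\end{theorem}

\begin{theorem}[Amitsur, see {\cite[Section 3.2]{Rowen}}]\label{amitsur}
The algebra generated over a field by generic $k\times k$ matrices, that is, matrices whose entries are independent commuting variables, has no zero divisors.
\end{theorem}

Throughout, $F=\mathbb F_q$ has characteristic $p$, $E=\mathbb F_{q^3}$, and $N\colon E\to F$ is the norm. Tensor products are over $F$ unless both factors are $\Fb$-spaces, and $T(V)$ denotes the tensor algebra of $V$. We view $\PG(2,q)$ as the geometry of $F$-subspaces of $E$. The Singer group $S=E^*/F^*$ acts regularly on its points and on its lines.

\section{The Singer complex of a rank two geometry}\label{sec:complex}

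From now on, $\Gamma$ is a connected point-line geometry in which every point lies on at least two lines. We assume that $\Gamma$ is \emph{embedded} in a finite-dimensional $F$-space $W$. This means that its points are some of the $1$-subspaces of $W$, its lines are some of the $2$-subspaces, and every $1$-subspace of a line is a point. The words point, line and collinear always refer to $\Gamma$. We use the same letter for a point and for a vector spanning it.

A \emph{projection} of $\Gamma$ is an $F$-linear map $x\colon W\to E$ that vanishes at no point. It maps every line of $\Gamma$ bijectively onto a line of $\PG(2,q)$. We fix a projection $x$.

\begin{construction}\label{construct}
The \emph{Singer complex} $\Sigma=\Sigma(\Gamma,x)$ is the following triangle complex.
\begin{enumerate}
\item The vertices of types $1$ and $2$ are the pairs $(a,1)$ and $(a,2)$ with $a\in S$. The vertices of type $3$ are the lines of $\Gamma$.
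\item For each $a\in S$ and each point $w$, an edge labelled $w$ joins $(a,1)$ to $(a\,x(w),2)$. Each vertex of type $3$ is joined by one edge to each vertex of type $1$ or $2$.
\item For each edge labelled $w$ and each line $L$ on $w$, there is one triangle with that edge as a side and $L$ as the opposite vertex.
\end{enumerate}
\end{construction}

The complex $\Sigma$ is connected, and we write $\pi$ for its fundamental group at a vertex of type $1$. In general $\Sigma$ has multiple edges, so it is not a geometry. Its links, however, are the desired residues.

\begin{proposition}\label{links}
The link of a vertex of type $1$ or $2$ is the incidence graph of $\Gamma$. The link of a vertex of type $3$ is the incidence graph of $\PG(2,q)$.
\end{proposition}

\begin{proof}
A vertex of type $1$ or $2$ lies on one edge for each point, on one edge for each line, and on one triangle for each incident point-line pair. In the link of $L$, the vertices $(a,1)$ and $(b,2)$ are adjacent exactly when $b$ lies in $a\,x(L)$, and then by a single edge. As $a$ runs through $S$, the subspace $a\,x(L)$ runs once through the lines of $\PG(2,q)$.
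\end{proof}

Multiplication by $S$ and the involution $(a,1)\leftrightarrow(a^{-1},2)$ generate a dihedral group acting on $\Sigma$, and the quotient is a complex of groups of the kind used in \cite[Proposition 7]{Caprace}. When $\Gamma=\PG(2,q)$ and $x$ is the identity, the triangles can be renamed as the triples $(a,b,c)\in S^3$ with $\Tr(abc)=0$. In that case $\Sigma$ also has a triality.

\subsection{Paths and words}

For a line $L$, let $\Sigma_L$ be the union of the triangles containing $L$. It is a cone with apex $L$, and it contains all the vertices of types $1$ and $2$. Hence \emph{two paths in $\Sigma_L$ with the same endpoints are homotopic}.

Let $L^{(2)}\subset L\otimes L$ be the three-dimensional space of symmetric tensors. Put $x_n(w)=x(w)^{q^n}$, so that each $x_n$ is $F$-linear and $x_{n+3}=x_n$. Define $\nu\colon W\otimes W\to E$ by $\nu(u\otimes v)=x_1(u)x_2(v)$. For a point $v$ we have $\nu(v\otimes v)=N(x(v))/x(v)$.

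\begin{lemma}\label{nu}
The map $\nu\colon L^{(2)}\to E$ is bijective.
\end{lemma}

\begin{proof}
Let $v,v'$ be a basis of $L$. The element $\xi=x(v')/x(v)$ is not in $F$, so it has degree three. The tensor squares of $v$, $v'$ and $v+v'$ form a basis of $L^{(2)}$. Up to scalars in $F^*$ and a common factor, their images are $\xi(1+\xi)$, $1+\xi$ and $\xi$, which are linearly independent.
\end{proof}

A \emph{short step} is an edge from a vertex of type $1$ to a vertex of type $2$, and we denote it by its label $w$. A \emph{long step through $L$} is a path $(b,2),L,(a,1)$. We denote it by the tensor $s\in L^{(2)}$, unique up to a scalar, for which $\nu(s)$ represents $a/b$. The reverse of the short step $v$ is homotopic to the long step $v\otimes v$ through any line on $v$. We write $\bar v$ for any such long step.

A \emph{word} of length $n$ is a path $w_1s_1\cdots w_ns_n$ in which short and long steps alternate. Every path between vertices of type $1$ is homotopic to a word. Indeed, an edge traversed against the cyclic order $1\to2\to3\to1$ can be replaced by the other two sides of a triangle. A word is \emph{reduced} if it is not homotopic to a shorter word.

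\section{A representation of the fundamental group}\label{sec:rep}

In this section we attach an operator to each path of $\Sigma$, and use these operators to define finite covers.

Let $A=\bigoplus A_j$ be the quotient of $T(W)$ by the ideal generated by the tensors $w\otimes w$, where $w$ is a point. The exterior algebra of $W$ is a quotient of $A$. Put $V=A_3$ and
\[
M=\bigoplus_{n\geq0}M_n,\qquad M_{3i+j}=V^{\otimes i}\otimes A_j\otimes E\quad (j=0,1,2).
\]
For $z\in M_n$ and $w\in W$, define $zw\in M_{n+1}$ by multiplying the factor $A_j$ on the right by $w$. When $j=2$, the product is regarded as a new factor $V$. If $w^2=0$ in $A$, then $zwww=0$, because two consecutive letters $w$ fall in the same factor.

Let $R$ be the ring of $E$-linear operators on $M$ that preserve every $M_{\geq d}=\bigoplus_{n\geq d}M_n$. Operators act on the right. We define $F$-linear maps $\varphi\colon W\to R$ and $\psi\colon W\otimes W\to R$ by setting, for $z\in M_n$,
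\begin{align*}
z\,\varphi(w)&=x_n(w)\,z+zw,\\
z\,\psi(u\otimes v)&=x_{n+1}(u)x_{n+2}(v)\,z-x_{n+2}(u)\,zv+zuv.
\end{align*}
In either product of $\varphi(w)$ and $\psi(w\otimes w)$, the terms in $zw$ and in $zww$ cancel. Therefore
\begin{equation}\label{factor}
\varphi(w)\psi(w\otimes w)=\psi(w\otimes w)\varphi(w)=x_0(w)x_1(w)x_2(w)\qquad\text{if }w^2=0\text{ in }A.
\end{equation}
For a point $w$, the right-hand side is $N(x(w))\in F^*$, so $\varphi(w)$ is invertible.

\begin{proposition}\label{holonomy}
There is a multiplicative, homotopy invariant map $\rho$ from the edge paths of $\Sigma$ to $R^*/F^*$ which sends each short step $w$ to $\varphi(w)$ and each long step $s$ to $\psi(s)$.
\end{proposition}

\begin{proof}
Fix a line $L$ with basis $v,v'$. Put $h=\varphi(v')\varphi(v)^{-1}$, and let $f\in F[t]$ be the minimal polynomial of $\xi=x(v')/x(v)$. The squares of $v$, $v'$ and $v+v'$ vanish in $A$, so $(tv-v')^2=0$ in $A[t]$. The computation giving \eqref{factor} remains valid when all maps are extended $F[t]$-linearly. For $w=tv-v'$ it reads
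\[
(t-h)\,\varphi(v)\,\psi(w\otimes w)=N(x(v))\,f(t).
\]
Thus $t-h$ is a left divisor of $f$ in $R[t]$, and so $f(h)=0$. There is therefore a homomorphism of $F$-algebras $\iota\colon E\to R$ with $\iota(\xi)=h$. Put $g=\iota(x(v))^{-1}\varphi(v)$. Then
\[
\varphi(u)=\iota(x(u))\,g\quad(u\in L),\qquad \psi(s)=g^{-1}\iota(\nu(s))\quad(s\in L^{(2)}).
\]
The first identity is linear in $u$ and holds for $v$ and $v'$. The second follows from the first and \eqref{factor} when $s=u\otimes u$, and such tensors span $L^{(2)}$.

Assign $\varphi(w)$ to each short step $w$. For each line $L$, assign $\iota(a)^{-1}$ to the edge from $(a,1)$ to $L$, and $g^{-1}\iota(b)^{-1}$ to the edge from $(b,2)$ to $L$. Reversed edges receive inverses. The boundary of a triangle then receives $\varphi(w)g^{-1}\iota(a/b)=\iota(x(w)a/b)$, which is trivial modulo $F^*$ since $b=a\,x(w)$ in $S$. The long step $s$ receives $g^{-1}\iota(a/b)=\psi(s)$.
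\end{proof}

\subsection{Leading terms}

Let $\omega=w_1s_1\cdots w_ns_n$ be a word. The component $M_1\to M_{3n+1}$ of $\rho(\omega)$ is the $E$-linear extension of the map
\[
\lambda(\omega)\colon W\to V^{\otimes n}\otimes W,\qquad u\mapsto u\,w_1s_1\cdots w_ns_n,
\]
which we call the \emph{leading term} of $\omega$. Here the left half of $s_i$ completes the $i$-th factor $V$, and its right half begins the next factor. Let $U(\omega)$ be the smallest subspace $U$ of $W$ such that the image of $\lambda(\omega)$ lies in $V^{\otimes n}\otimes U$. For the empty word this is $W$.

By Proposition~\ref{holonomy}, \emph{homotopic words of the same length have the same subspace $U$}. The next lemma computes it recursively. We regard $s\in L^{(2)}$ as a symmetric map $L^*\to L$.

\begin{lemma}\label{recursion}
Let $\omega=\omega_0ws$, where $s$ passes through $L$, and put
\[
Z=\{v\in L : uwv=0\text{ in }V\text{ for all }u\in U(\omega_0)\}.
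\]
Then $U(\omega)=s(Z^\perp)\subseteq L$. In particular:
\begin{enumerate}
\item if $Z=0$, then $U(\omega)$ is the image of $s$;
\item if $Z$ is a point $v$, then $U(\omega)$ is a point unless $s=\bar v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting the factors $V$ with linear forms, we see that $U(\omega)$ is spanned by the images under $s$ of the forms $v\mapsto\theta(uwv)$, where $u\in U(\omega_0)$ and $\theta\in V^*$. The common kernel of these forms is $Z$, so they span $Z^\perp$. For (2), note that a symmetric tensor killing $v^\perp$ is a multiple of $v\otimes v$.
\end{proof}

\subsection{Finite covers}

The component $M_j\to M_j$ of $\varphi(w_1)\psi(s_1)\cdots\varphi(w_n)\psi(s_n)$ is multiplication by $c^{q^j}$, where $c=\prod x(w_i)\nu(s_i)$. If the word is closed, then $c\in F^*$. So the image of each element of $\pi$ has a unique representative whose diagonal components are all $1$. Using these representatives, we regard $\rho$ as a homomorphism $\pi\to R^*$.

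Let $\pi_d$ be the kernel of the action of $\pi$ on the finite space $M/M_{\geq d}$. This action is unitriangular, so $G_d=\pi/\pi_d$ is a finite $p$-group. Let $\Sigma_d$ be the cover of $\Sigma$ corresponding to $\pi_d$.

\begin{theorem}\label{covers}
For $d\geq5$, the complex $\Sigma_d$ is a finite residually connected geometry with residues $\Gamma$, $\Gamma$ and $\PG(2,q)$. Its size tends to infinity with $d$.
\end{theorem}

\begin{proof}
Suppose that a word $ws$ of length one, with $s$ through $L$, lifts to a closed path in $\Sigma_d$. Then $\rho(ws)$ is scalar on $M/M_{\geq5}$, so $U(ws)=0$. If $Wwv=0$, then $W\wedge w\wedge v=0$, and $v$ is a multiple of $w$ because $\dim W\geq3$. Thus $Z\subseteq\langle w\rangle$ in Lemma~\ref{recursion}, and that lemma forces $w\in L$ and $s=\bar w$. In other words, $ws$ is the boundary of a triangle.

It follows that every cycle of length three in $\Sigma_d$ bounds a triangle. Two distinct edges of $\Sigma_d$ with the same ends would lie over short steps $w\neq v$, and $w\bar v$ would lift to a closed path, which we have just excluded. The links have no multiple edges, so no two triangles have the same boundary. Hence $\Sigma_d$ is a geometry. It is connected, and its residues are given by Proposition~\ref{links}.

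Now choose a line $L$, a point $w\notin L$ and an invertible $s\in L^{(2)}$. No nonzero $v\in L$ satisfies $L\wedge w\wedge v=0$. By induction, Lemma~\ref{recursion} gives $U((ws)^n)=L$ for all $n\geq1$. The word $(ws)^{|S|}$ is closed, and we have shown that its image under $\rho$ has infinite order. So $|G_d|$ tends to infinity.
\end{proof}

\section{Residual finiteness and linearity}\label{sec:rf}

We now want to show that $\rho$ is faithful. This needs one more hypothesis. We say that $\Gamma$ is \emph{quadratic} if, for any two distinct non-collinear points $u$ and $w$, some quadratic form $Q$ on $W$ vanishes at all points and has $Q(u+w)\neq0$. In that case $Q(\alpha u+\beta w)=\alpha\beta\,Q(u+w)$. So in a quadratic geometry, \emph{a $2$-subspace containing three points is a line}.

Throughout this section $\Gamma$ is quadratic. If $Q$ vanishes at all points, its Clifford algebra is a quotient of $A$. For points $u$ and $w$ we have, in that Clifford algebra,
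\begin{equation}\label{clifford}
uwu=(uw+wu)u=B(w,u)\,u,
\end{equation}
where $B$ is the polar form of $Q$, so that $B(w,u)=Q(u+w)$.

\begin{lemma}\label{three}
Let $u,w,v$ be points with $u\neq w$ and $v\neq w$. If $uwv=0$ in $V$, then $u$, $w$ and $v$ lie on a line.
\end{lemma}

\begin{proof}
Since $u\wedge w\wedge v=0$, the three points lie in a $2$-subspace. If $u\neq v$, this subspace contains three points and is a line. If $u=v$, then \eqref{clifford} gives $Q(u+w)=0$ for every $Q$ vanishing at all points, so $u$ and $w$ are collinear.
\end{proof}

The next proposition is the heart of the paper. It says that the leading term of a word can vanish only if the word can be shortened.

\begin{proposition}\label{key}
Let $\omega$ be a reduced word of length $n\geq1$. Then $U(\omega)\neq0$. If $U(\omega)$ is a point $u$, then $\omega$ is homotopic to a word of length $n$ ending with $\bar u$.
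\end{proposition}

\begin{proof}
We use induction on $n$. Write $\omega=\omega_0ws$ with $s$ through $L$, put $U_0=U(\omega_0)$, and let $Z$ be as in Lemma~\ref{recursion}. If $n=1$, then $U_0=W$. If $n\geq2$, then $\omega_0$ is reduced, so $U_0$ is a nonzero subspace of the line through which $\omega_0$ last passes. Moreover $U_0\neq\langle w\rangle$. Otherwise $\omega$ would be homotopic to a word of length $n$ containing $\bar ww$, which can be deleted. In both cases $U_0$ contains a point other than $w$.

We claim that $\dim Z\leq1$, and that if $Z$ is a point $v$, then $\omega$ is homotopic to a word $\omega_1vs$ of length $n$.

This is clear if $Z\subseteq\langle w\rangle$, so let $v\neq w$ be a point of $Z$. By Lemma~\ref{three}, $K=\langle w,v\rangle$ is a line containing all the points of $U_0$. As $\Gamma$ has more than one line, this implies $n\geq2$ and $K=U_0+\langle w\rangle$. In particular $K$ does not depend on $v$, and so $Z\subseteq K\cap L$.

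If $U_0=K$, the last step of $\omega_0$ passes through $K$. If $U_0$ is a point of $K$, the induction hypothesis lets us arrange the same thing by a homotopy that preserves length. So we may assume that $\omega$ ends with $s'ws$, where $s'$ passes through $K$. If $K=L$, then $s'ws$ lies in $\Sigma_L$ and is homotopic to a single long step, which is impossible as $\omega$ is reduced. Hence $K\neq L$ and $Z=\langle v\rangle$. Finally, the path $s'w$ lies in $\Sigma_K$, and so does the edge labelled $v$ at its endpoint. Thus $s'w$ is homotopic to $s''v$ for a long step $s''$ through $K$. This proves the claim.

If $Z=0$, then $U(\omega)$ is the image of $s$. It is nonzero, and it is a point $u$ only when $s=\bar u$. If $Z=\langle v\rangle$, then $s\neq\bar v$ because $\omega_1vs$ is reduced. So $U(\omega)$ is a point by Lemma~\ref{recursion}. The path $vs$ lies in $\Sigma_L$. Since the link of $L$ is a projective plane, the two ends of this path have a common neighbour of type $2$ in $\Sigma_L$. Hence $vs$ is homotopic to $v'\bar u$ for some points $v',u$ of $L$. Then $U(\omega)=U(\omega_1v'\bar u)\subseteq\langle u\rangle$, which completes the induction.
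\end{proof}

\begin{theorem}\label{rf}
If $\Gamma$ is quadratic, then $\bigcap_d\pi_d=1$. In particular, $\pi$ is residually a finite $p$-group.
\end{theorem}

\begin{proof}
A nontrivial element of $\pi$ is represented by a reduced word of some length $n\geq1$. Its leading term is nonzero by Proposition~\ref{key}, so it does not lie in $\pi_{3n+2}$.
\end{proof}

\subsection{A finite-dimensional representation}

The operators in $\rho(\pi)$ are matrices over the free algebra $T(V)\otimes E$. We shall replace the free variables by generic matrices of one fixed size without losing any leading term. The first step is a refinement of Lemma~\ref{three}.

\begin{lemma}\label{rank}
Suppose that $\Gamma$ has gonality at least four. Let $L,L'$ be lines and let $w$ be a point on neither. Then the map $L\otimes L'\to V$ given by $u\otimes v\mapsto uwv$ has rank at least three.
\end{lemma}

\begin{proof}
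If $L+\langle w\rangle\neq L'+\langle w\rangle$, the vectors $u\wedge w\wedge v$ already span at least three dimensions. Suppose that these $3$-subspaces coincide. If $L\neq L'$, take a $2$-subspace of $L+L'$ that contains $w$ but not $L\cap L'$. It contains three points, so it is a line. It forms a triangle with $L$ and $L'$, contrary to the hypothesis.

Hence $L=L'$. Passing to the exterior algebra shows that the kernel lies in $L^{(2)}$. As there are no triangles, some point of $L$ is not collinear with $w$. So we can choose $Q$ vanishing at all points such that $f=B(w,\cdot)$ is nonzero on $L$. By \eqref{clifford}, the image of $s\in L^{(2)}$ in the Clifford algebra of $Q$ is $s(f)$. The symmetric tensors killing $f$ form a space of dimension one.
\end{proof}

Call a $2\times2$ matrix with entries in a vector space \emph{large} if its entries span at least three dimensions. Call it \emph{split} if it is the product of a column and a row, one of which has entries in $F$. Let $\gamma_k$ be the homomorphism on $T(V)$ that sends a fixed basis of $V$ to generic $k\times k$ matrices. The proof of the next lemma evaluates at matrices where the factors become singular, an idea suggested by the free loci of Klep and Vol\v{c}i\v{c} \cite{KV}.

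\begin{lemma}\label{generic}
There is an integer $k$, depending only on $V$, with the following property. Let $y$ be a row and $y'$ a column of length two over $V$, and let $\Theta_1,\dots,\Theta_n$ be large or split matrices over $V$, with $n\geq 0$. If $P=y\,\Theta_1\cdots\Theta_n\,y'$ is nonzero in $T(V)$, then $\gamma_k(P)\neq0$.
\end{lemma}

\begin{proof}
We first define $k$. Put $V'=V\oplus F^2$ and $X=\Hom_F(V',\Fb)$. If $\Theta$ is a large matrix over $V'$, then $\tau\mapsto\det\tau(\Theta)$ is a quadratic form on $X$. It is not a square, since the quadric of singular $2\times2$ matrices and all its plane sections are reduced. As $V'$ is finite, a general $2$-subspace $X_0$ of $X$ has two properties:
\begin{enumerate}
\item[(a)] each of these forms vanishes on exactly two $1$-subspaces of $X_0$;
\item[(b)] no nonzero element of $X_0$ vanishes on a $2$-subspace of $V'$.
\end{enumerate}
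Let $\langle\tau_1\rangle,\dots,\langle\tau_k\rangle$ be the distinct $1$-subspaces occurring in (a).

For a large $\Theta$, let $I(\Theta)$ be the set of the two indices $i$ for which $\tau_i(\Theta)$ is singular. By (b), these two matrices have rank one. Let the row $r_i(\Theta)$ and the column $c_i(\Theta)$ span their left and right kernels. The two rows are independent, since otherwise $\tau(\Theta)$ would be singular for every $\tau\in X_0$. The same holds for the two columns.

For $g\in\GL_k(\Fb)$, define a homomorphism $\theta\colon T(V')\to\Mat_k(\Fb)$ by
\[
\theta(z)=\diag(\tau_1(z),\dots,\tau_k(z))\,g\qquad(z\in V').
\]
The block matrix $\theta(\Theta)$ acts on the right on $\Fb^k\otimes\Fb^2$. Its kernel is spanned by the two vectors $e_i\otimes r_i(\Theta)$ with $i\in I(\Theta)$. Its image is $H(\Theta)(g\otimes1)$, where
\[
H(\Theta)=\Big\{\sum_i e_i\otimes z_i : z_i\,c_i(\Theta)=0\text{ for }i\in I(\Theta)\Big\}.
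\]
Write $g^{-1}=(h_{ji})$. The image of $\theta(\Theta)$ is a complement of the kernel of $\theta(\Theta')$ exactly when
\[
\det\big(h_{ji}\;r_j(\Theta')\,c_i(\Theta)\big)_{j\in I(\Theta'),\,i\in I(\Theta)}\neq0.
\]
The matrix $\big(r_j(\Theta')c_i(\Theta)\big)$ is invertible, so this determinant is a nonzero polynomial in the $h_{ji}$. We fix $g$ such that it is nonzero for all pairs of large matrices. Then the value of $\theta$ on any product of large matrices has the kernel of its first factor and the image of its last factor.

We now prove the lemma by induction on $n$. Suppose that some $\Theta_i$ is split, or that the two entries of $y$ or of $y'$ are dependent. Then $P$ is a product of two factors, each of which lies in $V$ or has the same shape as $P$ with a smaller $n$. In this case we conclude by Theorem~\ref{amitsur}.

Otherwise, use the summand $F^2$ of $V'$ to form a large matrix $\Theta_0$ with first row $y$ and a large matrix $\Theta_{n+1}$ with first column $y'$. Then $\theta(P)$ is the upper left block of $\Pi=\theta(\Theta_0)\cdots\theta(\Theta_{n+1})$. Suppose that $\theta(P)=0$, so that $\Pi$ maps $C_1=\Fb^k\otimes(1,0)$ into $C_2=\Fb^k\otimes(0,1)$. By (b) we have $\tau_i(y)\neq0$, so neither row $r_i(\Theta_0)$ is a multiple of $(1,0)$. Hence $\Pi$ is injective on $C_1$ and maps it onto $C_2$. As $C_2$ is invariant under $g\otimes1$, it follows that $C_2\subseteq H(\Theta_{n+1})$. So $c_i(\Theta_{n+1})$ is a multiple of $(1,0)^{\mathsf T}$ for $i\in I(\Theta_{n+1})$. This means that $\tau_i(y')=0$, contradicting (b). Thus $\theta(P)\neq0$, and therefore $\gamma_k(P)\neq0$.
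\end{proof}

\begin{theorem}\label{linear}
If $\Gamma$ is quadratic and has gonality at least four, then $\pi$ is linear over a field of characteristic $p$.
\end{theorem}

\begin{proof}
The space $M$ is a free left module over $\Lambda=T(V)\otimes E$, of rank $r=\dim(A_0\oplus A_1\oplus A_2)$. The operators $\varphi(w)$ and $\psi(s)$ are $\Lambda$-linear because $x_{n+3}=x_n$. So $\rho$ maps $\pi$ to $\GL_r(\Lambda)$. Take $k$ from Lemma~\ref{generic}. Applying the $E$-linear extension of $\gamma_k$ gives a homomorphism $\pi\to\GL_{rk}(\mathbb K)$, where $\mathbb K$ is a field of rational functions over $E$.

Let $\omega=w_1s_1\cdots w_ns_n$ be a reduced word representing a nontrivial element of $\pi$, with $s_i$ through $L_i$. Up to a scalar, $\lambda(\omega)$ is the part of degree $n$ of the block $A_1\to A_1$ of $\rho(\omega)$. It has a nonzero entry $P\in V^{\otimes n}$ by Proposition~\ref{key}. Since $\gamma_k$ preserves degrees, it suffices to show that $\gamma_k(P)\neq0$.

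This is clear for $n=1$. For $n\geq2$, choose bases of the lines $L_i$. Then $P=y\,\Theta_2\cdots\Theta_{n-1}\,y'$ for a row $y$ and a column $y'$ over $V$. Here $\Theta_i$ is the matrix of $(u,v)\mapsto uw_iv$ on $L_{i-1}\times L_i$, multiplied by the matrix of $s_i$. If $s_i$ is singular, or if $w_i$ lies on $L_{i-1}$ or $L_i$, then $\Theta_i$ is annihilated by a nonzero row or column over $F$, so it is split. Otherwise $\Theta_i$ is large by Lemma~\ref{rank}. Hence Lemma~\ref{generic} applies.
\end{proof}

\section{Geometries of hyperbolic type}\label{sec:polygons}

It remains to find generalized polygons that admit a projection. We begin with quadrangles.

\begin{proposition}\label{quadrangles}
The quadrangle $Q(4,q)$ is quadratic and has a projection. If $q$ is a square, the quadrangle $H(3,q)$ has a projection.
\end{proposition}

\begin{proof}
Identify $E$ with $F^3$. The quadrangle $Q(4,q)$ consists of the totally singular subspaces of the form $Q=Q_0(X_0,X_1)+X_2X_3+X_4^2$ on $F^5$, where $Q_0$ is an irreducible binary form. Two points $u,w$ are collinear exactly when $Q(u+w)=0$, and $x=(X_2,X_3,X_4)$ is a projection. The quadrangle $H(3,q)$ consists of the totally isotropic subspaces of a nondegenerate Hermitian form on $F^4$. Any linear map $F^4\to E$ whose kernel is spanned by a non-isotropic vector is a projection.
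\end{proof}

The hexagon $H(q)$ is the geometry of absolute points and lines of a triality, and we use Tits's coordinates for it (see \cite[Section 2.4.13]{VM}). Write the vectors of $F^7$ as $(y,c,z)$, with $y,z\in F^3$ and $c\in F$. The points of $H(q)$ are all the points of the quadric $y\cdot z=c^2$. Its lines are the lines $\langle(y,c,z),(y',c',z')\rangle$ of this quadric that satisfy
\begin{equation}\label{hexagon}
y\times y'=cz'-c'z,\qquad z\times z'=c'y-cy'.
\end{equation}
The lines of $H(q)$ through a given point form a full plane pencil. Hence Grassmann coordinates embed the dual of $H(q)$ in $W=\bigwedge^2F^7$.

The projection will factor through nilpotent $3\times3$ matrices. Over the complex numbers, the corresponding map on the minimal orbit of $G_2$ was studied by Levasseur and Smith \cite{LS}.

\begin{proposition}\label{hexagons}
The dual of $H(q)$ is quadratic. It has a projection if $q\equiv2\pmod3$.
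\end{proposition}

\begin{proof}
Two non-collinear points of the dual hexagon are skew lines of $\PG(6,q)$. The sum of their Grassmann vectors is not decomposable, so it violates a Pl\"ucker relation. This proves the first statement.

Define a linear map $\mu\colon W\to\Mat_3(F)$ by
\[
(y,c,z)\wedge(y',c',z')\mapsto y\,z'^{\mathsf T}-y'z^{\mathsf T}.
\]
We claim that the image $D$ of a line of $H(q)$ is nonzero and nilpotent. Choose a basis of the line with $c=0$ and $c'\in\{0,1\}$.

If $c'=1$, then \eqref{hexagon} gives $z=y'\times y$ and $y=z\times z'$. So $y\neq0$ and $z\cdot y=z\cdot y'=z'\cdot y=0$, while $z'\cdot y'=1$. Hence $Dy'=y$ and $Dy=0$. The image of $D$ lies in $\langle y,y'\rangle$, so the claim holds. If $c'=0$, then $y\times y'=z\times z'=0$. The line then has a basis of the form $(y,0,0)$, $(0,0,z')$ with $y\cdot z'=0$, and $D=yz'^{\mathsf T}$ is nonzero with square zero.

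Now identify $F^3$ with $E$. Every $F$-linear map of $E$ has a unique expression $e\mapsto \alpha e+\beta e^q+\delta e^{q^2}$ with $\alpha,\beta,\delta\in E$. Let $x(w)$ be the coefficient $\delta$ of $\mu(w)$. By the claim, it suffices to show that a nilpotent map $e\mapsto\alpha e+\beta e^q$ is zero.

In the coordinates $(e,e^q,e^{q^2})$, this map is a diagonal matrix plus a weighted cyclic permutation matrix. Its characteristic polynomial is therefore
\[
(t-\alpha)(t-\alpha^q)(t-\alpha^{q^2})-N(\beta).
\]
If this equals $t^3$, then $\alpha^3=-N(\beta)\in F$. Since $q\equiv2\pmod3$, cubing is bijective on both $F$ and $E$, so $\alpha\in F$. The coefficient of $t^2$ gives $3\alpha=0$. Hence $\alpha=0$, and then $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Propositions~\ref{quadrangles} and~\ref{hexagons}, each of the three polygons has a projection. Theorem~\ref{covers} gives finite residually connected geometries $\Sigma_d$ of unbounded size with the stated residues. They are thick because their residues are.
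\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By Proposition~\ref{links} and Theorem~\ref{local}, the universal cover of $\Sigma$ is a building of type $(3,m,m)$ and order $q$, and $\pi$ is a torsion-free uniform lattice on it. In cases (1) and (2) the polygon is quadratic, so Theorems~\ref{rf} and~\ref{linear} apply.

For a generalized triangle, quadrangle or hexagon of order $q$, the smallest positive eigenvalue of the normalized Laplacian is $1-\sqrt{jq}/(q+1)$, with $j=1,2,3$ respectively \cite{FH}. This exceeds $1/2$ for $q\geq2$, $q\geq7$ and $q\geq11$ respectively. Theorem~\ref{spectral} now gives property (T).
\end{proof}

The Buekenhout diagram of $\Sigma_d$ is shown below. Here $t+1$ is the number of lines on a point of $\Gamma$.

\begin{center}
\begin{tikzpicture}
\node[circle,draw] (a) at (-1.8,0) {$1$};
\node[circle,draw] (b) at (1.8,0) {$2$};
\node[circle,draw] (c) at (0,1.9) {$3$};
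\draw (a)--(b);
\draw (a)--node[above left]{$m$}(c);
\draw (b)--node[above right]{$m$}(c);
\node at (-1.8,-0.7) {$q$};
\node at (1.8,-0.7) {$q$};
\node at (0,2.6) {$t$};
\end{tikzpicture}
\end{center}

There are $(q^2+q+1)|G_d|$ elements of each of the types $1$ and $2$, and $b\,|G_d|$ elements of type $3$, where $b$ is the number of lines of $\Gamma$. Table~\ref{table} collects the parameters.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Gamma$ & $q$ & Type & $t$ & $b$ & $\pi$ linear\\
\hline
$Q(4,q)$ & any & $(3,4,4)$ & $q$ & $(q+1)(q^2+1)$ & yes\\
dual of $H(q)$ & $2\bmod3$ & $(3,6,6)$ & $q$ & $(q+1)(q^4+q^2+1)$ & yes\\
$H(3,q)$ & $r^2$ & $(3,4,4)$ & $r$ & $(r+1)(r^3+1)$ & not decided\\
\hline
\end{tabular}
\medskip
\caption{The three families.}\label{table}
\end{table}

\section{Conclusion}\label{sec:conclusion}

A linear projection of an embedded geometry $\Gamma$ to $\PG(2,q)$ is enough to produce infinitely many finite rank three geometries with residues $\PG(2,q)$, $\Gamma$ and $\Gamma$. This gives finite thick geometries of arbitrarily large order for two hyperbolic diagrams, together with residually finite and linear lattices on the buildings that cover them.

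Our diagrams have no symmetry of order three, so these geometries have no trialities. The method needs one residue to be a projective plane. We do not know whether finite thick geometries of large order exist in types $(4,4,4)$ and $(6,6,6)$, the types of the thin geometries of \cite{DLT}.

Two smaller questions also remain. We do not know whether the dual of $H(q)$ has a projection when $q\not\equiv2\pmod3$. The natural embedding of $H(3,q)$ is not quadratic, and we do not know whether the corresponding lattice is residually finite.

\end{document}
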